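\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand\cc{\mathbf{C}}
\newcommand\bR{\mathbf{R}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bT{\mathbf{T}}
\newcommand\mb{\mathbf{M}_{\textup{B}}}
\newcommand\ii{\mathrm{i}}
\newcommand\ddb{\partial\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ten}{ten}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Torsion points on cohomology jump loci]{Torsion points and cohomology jump loci of arbitrary rank on quasi-compact K\"ahler manifolds}
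\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Budur and Wang that the cohomology jump loci of rank one local systems on a quasi-compact K\"ahler manifold are finite unions of torsion translates of subtori. We also prove a version in every rank. Along a component of a jump locus, the eigenvalues of the monodromy at infinity are dense in a torsion translate of a subtorus, whose equations can be read off from the boundary divisor.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected \textbf{quasi-compact K\"ahler manifold}, that is, $X=\bar X\setminus D$ with $\bar X$ a compact K\"ahler manifold and $D$ a normal crossing divisor. Its \textbf{Betti moduli space} of rank $r$ is the affine variety
$$\mb(X,r)=\Hom(\pi_1(X),GL_r(\cc))/\!/GL_r(\cc),$$
whose points are the semisimple local systems of rank $r$. The \textbf{cohomology jump loci} are the subsets
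$$\Sigma^i_k(X,r)=\{L\in\mb(X,r)\mid \dim H^i(X,L)\geq k\}.$$
They are Zariski closed, because twisted Betti numbers are upper semicontinuous and do not decrease under semisimplification. When $r=1$ we omit $r$, and we identify a local system with its character.

The group $\mb(X)$ is the product of an algebraic torus and a finite abelian group. In such a group, a \textbf{subtorus} is a connected algebraic subgroup, and a point is \textbf{unitary} if it lies in the maximal compact subgroup. The linearity of $\Sigma^i_k(X)$ goes back to Green and Lazarsfeld \cite{gl}. Arapura \cite{a} obtained unitary translates of subtori when $H^1(X)$ is pure. That the translates are torsion was shown by Simpson \cite{si} for projective $X$, by Budur and Wang \cite{bw1} for quasi-projective $X$, and by Wang \cite{w} for compact K\"ahler $X$. For general $X$, Budur and Wang \cite[Theorem 1.1]{bw} proved that the components are translates of subtori, and they conjectured that each contains a torsion point \cite[Conjecture 1.2]{bw}. Cao, Deng, Hacon and P\u{a}un \cite{cdhp} later gave an analytic proof of the linearity. Our first result settles the conjecture.

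\begin{theorem}\label{main1}
Let $X$ be a connected quasi-compact K\"ahler manifold. Then every irreducible component of $\Sigma^i_k(X)$ is a torsion translate of a subtorus of $\mb(X)$.
\end{theorem}

The second result concerns all ranks. The space $\mb(X,r)$ is no longer a group, but a local system still has abelian invariants: its determinant and its eigenvalues at infinity. After blowing up, we assume throughout that the components $D_1,\dots,D_m$ of $D$ are smooth and that each $D_j\cap D_l$ is connected or empty. Let $T_j$ denote the local monodromy around $D_j$. For an irreducible subvariety $Z\subset\mb(X,r)$, let
$$\Sp(Z)\subset\mb(X)\times(\cc^*)^{mr}$$
be the Zariski closure of the set of points $(\det L,(\lambda_{j,a}))$, where $L\in Z$ and $\lambda_{j,1},\dots,\lambda_{j,r}$ are the eigenvalues of $T_j$ in any order. Reordering the eigenvalues permutes the components of $\Sp(Z)$ transitively. For $r=1$ we have $\Sp(Z)\cong Z$.

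For a local system $L$, let $n_j(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $T_j$. Near $D_j\cap D_l$ the operators $T_j$ and $T_l$ commute. Let $n_{jl}(\lambda,\mu)$ be the dimension of their joint generalized eigenspace. We allow $l=j$, and put $n_{jl}=0$ if $D_j\cap D_l=\emptyset$. A \textbf{weight} $\beta$ of $L$ assigns a number $\beta_j(\lambda)\in\cc$ to each eigenvalue $\lambda$ of each $T_j$. It is \textbf{balanced} if
\begin{align}
\sum_{l,\mu}n_l(\mu)\,\beta_l(\mu)\,[D_l]&=0&&\text{in }H^2(\bar X,\cc),\label{b1}\\
\sum_{l,\mu}n_{jl}(\lambda,\mu)\,\beta_l(\mu)\,[D_l]|_{D_j}&=0&&\text{in }H^2(D_j,\cc),\text{ for all }j,\lambda.\label{b2}
\end{align}
Let $B(L)$ be the space of balanced weights such that $\beta_j(1)=0$ whenever $1$ is an eigenvalue of $T_j$. Once the eigenvalues are ordered, we regard $\beta$ as the vector $(\beta_j(\lambda_{j,a}))$.

\begin{theorem}\label{main2}
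Let $X$ be a connected quasi-compact K\"ahler manifold, $Z$ an irreducible component of $\Sigma^i_k(X,r)$, and $V$ an irreducible component of $\Sp(Z)$.
\begin{enumerate}
\item $V$ is a unitary translate of a subtorus.
\item The projection of $V$ to $(\cc^*)^{mr}$ is a torsion translate of a subtorus $H$.
\item Let $L=\bigoplus_sL_s$ be a very general point of $Z$, with the $L_s$ irreducible, and order its eigenvalues so as to get a point of $V$. Then $\Lie H=\bigoplus_sB(L_s)$.
\end{enumerate}
Parts (1) and (2) also hold for the components of $\Sigma^i_k(X,r)\cap\{\det L=\tau\}$, for any torsion character $\tau$. In that case $V$ itself is a torsion translate of a subtorus.
\end{theorem}

Here \textbf{very general} means outside a countable union of proper subvarieties. Part (3) has content already in rank one. For example, it shows that the divisors $D_j$ along which an isolated point of $\Sigma^i_k(X)$ ramifies have linearly independent classes.

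\begin{cor}\label{dense}
In every component $Z$ as in Theorem \ref{main2}, the local systems with unitary determinant and quasi-unipotent monodromy at infinity are Zariski dense. In particular, taking $k=0$, a semisimple local system that is isolated among those with a given torsion determinant is quasi-unipotent at infinity.
\end{cor}

For algebraic $X$, Esnault and Kerz \cite{ek} proved the density of quasi-unipotent local systems in $\mb(X,r)$ and in its arithmetic subvarieties. They use the Galois action, and they mention another proof, by Bakker and Brunebarbe, based on the Gelfond--Schneider theorem. Both methods need $X$ to be algebraic. As far as we know, the equations in part (3) are new even in that case. They are close in spirit to the relations by which Vafa \cite{va} proved the rationality of conformal weights. For a different kind of structure theorem, in rank two on projective varieties, see \cite{tr}.

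For $r\geq2$ and varying determinant, we show only that the determinant coordinate of the translate is unitary. We leave the following open.

\begin{question}
Is the variety $V$ in Theorem \ref{main2} a torsion translate of a subtorus for all $r$?
\end{question}

Both theorems are proved by passing transcendental curves through a given local system, along which the Betti numbers are locally constant. The use of such curves to prove linearity is due to Arapura and Simpson \cite{a,si}. In Section \ref{sec2} we prove Theorem \ref{main1} from classical mixed Hodge theory and Wang's theorem. That section is independent of the later ones. In Section \ref{sec3} we construct a pluriharmonic metric for each real balanced weight. In Section \ref{sec4} we use the twistor lines of these metrics, and results of Mochizuki, to prove Theorem \ref{main2}.

\section{Cohomology jump loci of rank one}\label{sec2}

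For an irreducible closed subvariety $V$ of a product $\bT$ of a torus and a finite abelian group, let $\hat V$ be the identity component of the stabilizer of $V$.

\begin{lemma}\label{tori}
\begin{enumerate}
\item A very general $x\in V$ has the following property. If $p,q\in\Lie\bT$ and $x\exp((\zeta^{-1}-1)p+(\zeta-1)q)\in V$ for all $\zeta$ near $1$, then $p,q\in\Lie\hat V$.
\item If $x\hat V$ contains a unitary point for very general $x\in V$, then $V$ is a unitary translate of $\hat V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each of the countably many subtori $S\not\subset\hat V$, the set $\{x\in V\mid xS\subset V\}$ is closed and different from $V$. Take $x$ outside these sets. Given $p,q$, let $S$ be the smallest subtorus with $p,q\in\Lie S$. Distinct characters $\chi$ of $S$ give distinct pairs $(d\chi(p),d\chi(q))$. The functions $\exp(a\zeta^{-1}+b\zeta)$, for $(a,b)\in\cc^2$, are linearly independent. So the curve is Zariski dense in $xS$. Hence $xS\subset V$ and $S\subset\hat V$.

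In (2), the irreducible affine variety $V/\hat V$ is closed in $\bT/\hat V$, and unitary points are dense in it for the Euclidean topology. It is therefore compact, and so it is a point.
\end{proof}

For $\xi\in H^1(X,\cc)$, let $\exp(\xi)$ be the character $\gamma\mapsto\exp\int_\gamma\xi$. Thus $d+\omega$ has monodromy $\exp(-\omega)$. Recall from \cite{de} that global logarithmic forms are closed and that
\begin{equation}\label{h1}
H^1(X,\cc)=H^0(\bar X,\Omega^1(\log D))\oplus H^1(\bar X,\ii\bR).
\end{equation}

\begin{prop}\label{scale}
Let $u$ be a unitary rank one local system on $\bar X$, and let $\omega\in H^0(\bar X,\Omega^1(\log D))$. Then the dimension of
$$\mathbf H^i\big(\bar X,(\Omega^\bullet(\log D)\otimes u,\ d+t\omega)\big)$$
does not depend on $t\in\cc^*$.
\end{prop}

\begin{proof}
Let $K$ be the complex of $u$-valued forms on $X$ that are, locally on $\bar X$, polynomials in $\log|z_j|^2$, $dz_j/z_j$ and $d\bar z_j/\bar z_j$ with smooth forms as coefficients. Here $z_j$ is a local equation of $D_j$. Let $W$ be the filtration by the degree of the polynomial, and let $F,\bar F$ be the filtrations by holomorphic and antiholomorphic degree. By Burgos \cite[Theorem 2.1]{bu}, the inclusion of $\Omega^\bullet(\log D)$ in the corresponding complex of fine sheaves is a bifiltered quasi-isomorphism for $(W,F)$. Since $\omega$ raises $F$, the complex $(K,d+t\omega)$ computes the hypercohomology in question.

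Put
$$\hat W_wK^i=\{x\in W_{w-i}K^i\mid dx\in W_{w-i-1}K^{i+1}\},$$
and give $E=H^\bullet(K,d)$ the induced filtrations. Deligne's theory of mixed Hodge complexes \cite[II, 3.2 and III, 8.1.9]{de}, applied to the real local system $u\oplus\bar u$, gives two facts.
\begin{itemize}
\item[(i)] $F$ and $\bar F$ define a pure Hodge structure of weight $w$ on $\Gr^{\hat W}_wE$.
\item[(ii)] The cohomology of $F^p$ maps isomorphically onto $F^pE$, and that of $\bar F^q\cap\hat W_w$ maps isomorphically onto $\bar F^qE\cap\hat W_wE$.
\end{itemize}

On both $K$ and $E$, consider the finite sum
$$G_p=\sum_w\bar F^{w-p}\cap\hat W_w .$$
On $E$ this is the familiar filtration opposite to $F$ that comes with Deligne's splitting. In either space, the $w$-th term meets the sum of the earlier terms in $\bar F^{w-p}\cap\hat W_{w-1}$. So (ii) and the Mayer--Vietoris sequence show by induction that $H^\bullet(G_p)\cong G_pE$. Moreover, $G_pE$ induces $\bar F^{w-p}$ on $\Gr^{\hat W}_wE$. Hence (i) gives $E=F^{p+1}E\oplus G_pE$. It follows that the surjection
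\begin{equation}\label{graded}
\Cone(F^p\oplus G_p\to K)[-1]\longrightarrow\Gr_F^pK
\end{equation}
has acyclic kernel, and is a quasi-isomorphism.

The residues $c_j$ of $\omega$ satisfy $\sum c_j[D_j]=0$. Let $s_j$ be the canonical section of $\mathcal O(D_j)$. By the $\ddb$-lemma, adding a smooth function to $\sum c_j\log\|s_j\|^2$ gives a function $g$ with $\ddb g=0$ on $X$. Then $\omega_0=\omega-\partial g$ is holomorphic on $\bar X$. The forms $\omega_0$ and $\bar\partial g$ are closed. Multiplication by them sends $\bar F^q\cap\hat W_w$ into $\bar F^q\cap\hat W_{w+1}$ and $\bar F^{q+1}\cap\hat W_{w+2}$, respectively. Thus
$$\tilde\omega=\omega-dg=\omega_0-\bar\partial g$$
sends $G_p$ into $G_{p+1}$.

With a formal variable $z$, we can therefore form the complexes
$$A=\Big(\prod_{p\geq0}F^pz^p,\ d+z\omega\Big),\qquad A'=\Big(\prod_{p\geq0}G_pz^p,\ d+z\tilde\omega\Big).$$
The rule $(a,a')\mapsto a-e^{-zg}a'$ is a chain map from $A\oplus A'$ to $(K[[z]],d+z\omega)$. Let $P$ be its cone, shifted by $-1$. Since $F^p=0$ for large $p$, we may project $P$ to $A$ and substitute $z=t$. This gives a chain map
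$$P\to(K,d+t\omega),$$
which takes the filtration by order in $z$ to the filtration $F$. On the $p$-th graded pieces it is $t^p$ times \eqref{graded}. Both filtrations are complete, so the map is a quasi-isomorphism for $t\neq0$. As $P$ does not depend on $t$, we are done.
\end{proof}

The next step uses Wang's theorem \cite{w}: for a connected compact K\"ahler manifold $Y$, every component of every $\Sigma^i_k(Y)$ is a torsion translate of a subtorus.

\begin{prop}\label{compact}
Let $u\in\mb(\bar X)$ be unitary. Let $C$ be the Euclidean closure of the group generated by $u$, and $C^0$ its identity component. Then $\dim H^i(X,v)\geq\dim H^i(X,u)$ for all $v\in uC^0$ and all $i$.
\end{prop}

\begin{proof}
By Poincar\'e duality, which replaces $u$ by $u^{-1}$, it is enough to treat cohomology with compact support. Write $v=u_1$, where $u_t=u\exp(-t\eta)$ and $\eta\in\Lie C$ is a harmonic form on $\bar X$. Put $D_I=\bigcap_{j\in I}D_j$, with $D_\emptyset=\bar X$.

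Let $Y$ be a connected component of some $D_I$. By Wang's theorem, a component of a jump locus of $Y$ is a connected component of a closed subgroup. If it contains $u|_Y$, it therefore contains $u_t|_Y$ for all real $t$. So the Betti numbers of $u_t|_Y$ are constant for small real $t$. Consequently the first order obstruction, which is the cup product with $\eta$, vanishes on $H^\bullet(Y,u)$.

Let $K$ be the total complex of the smooth $u$-valued forms on all the $D_I$, with $\delta$ the alternating sum of restrictions. Then $(K,d+\delta+t\eta)$ computes $H^\bullet_c(X,u_t)$. Since $d^c\eta=0$, the maps
$$K\longleftarrow\ker d^c\longrightarrow\ker d^c/\operatorname{im} d^c$$
commute with $d$, $\delta$ and $\eta$. As in \cite{dgms}, the $dd^c$-lemma for unitary coefficients shows that they are quasi-isomorphisms for $d$, and that $d=0$ on the last term. By the previous paragraph, $\eta$ also acts by zero there. After tensoring with $\cc[t]/t^N$, the two maps are quasi-isomorphisms for $d+\delta+t\eta$. So the cohomology of $K[t]/t^N$ is free over $\cc[t]/t^N$ for every $N$.

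This means that $\dim H^i_c(X,u_t)$ is constant near $t=0$. Jump loci are Zariski closed, so this constant is a lower bound for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We begin with a remark on covers. Let $\tau$ be a torsion character and $\pi:X'\to X$ the associated cyclic cover. By the Grauert--Remmert extension theorem and resolution of singularities, $\pi$ extends to a holomorphic map $\bar X'\to\bar X$, with $\bar X'$ compact K\"ahler and $\bar X'\setminus X'$ a simple normal crossing divisor. We have $H^i(X',\pi^*\chi)=\bigoplus_aH^i(X,\tau^a\chi)$, and the dimension of each summand is upper semicontinuous in $\chi$. Therefore:
\begin{itemize}
\item[$(*)$] if $\dim H^i(X',\pi^*\chi)\geq\dim H^i(X',\pi^*\chi_0)$ and $\chi$ is close enough to $\chi_0$, then $\dim H^i(X,\tau\chi)=\dim H^i(X,\tau\chi_0)$.
\end{itemize}

Let $S$ be a component of $\Sigma^i_k(X)$, and let $\rho\in S$ be very general. In particular, $\rho$ lies on no other component. Write $\rho=\tau_0\exp(2\pi\ii\xi)$ with $\tau_0$ torsion. Choose a $\bQ$-vector space $Q$ with $\cc=\bQ\oplus Q$. Split $\xi$ into a class with periods in $\bQ$ and a class with periods in $Q$. The first contributes a torsion character. Applying \eqref{h1} to $2\pi\ii$ times the second, we get
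$$\rho=\tau\,u\exp(-\omega).$$
Here $\tau$ is torsion, $u\in\mb(\bar X)$ is unitary, and $\omega$ is a logarithmic form with residues in $Q$.

On the cover attached to $\tau$, the residues of $\pi^*\omega$ are integral combinations of those of $\omega$, so they lie in $Q$. Thus, for $t$ near $1$, no residue of $t\pi^*\omega$ is a positive integer. By Deligne's comparison theorem \cite[II, 6.10]{d1}, the logarithmic de Rham complex then computes the cohomology of $\pi^*(u\exp(-t\omega))$. Proposition \ref{scale} on $\bar X'$ and $(*)$ show that $\rho\exp(-(t-1)\omega)$ lies in $\Sigma^i_k(X)$, and hence in $S$, for $t$ near $1$. By Lemma \ref{tori}(1), $\omega\in\Lie\hat S$. So $\rho\hat S$ contains the unitary point $\tau u$, and Lemma \ref{tori}(2) gives $S=\tau u\hat S$.

Torsion points are Zariski dense in $\hat S$. Multiplying $\tau$ by one of them, we may assume that $\tau u$ lies on no component other than $S$. Apply Proposition \ref{compact} to $\pi^*u$ on the cover attached to this new $\tau$. By $(*)$, we have $\tau v\in S$ for all $v\in uC^0$ close to $u$. Torsion points are dense in the compact abelian Lie group $C$, so $S$ contains a torsion point.
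\end{proof}

\begin{rmk}
Theorem \ref{main1} extends to Zariski open subsets $X$ of compact manifolds in Fujiki's class $\mathcal C$. Indeed, there is a proper modification $\pi:X'\to X$ with $X'$ quasi-compact K\"ahler. It induces an isomorphism on $\pi_1$ and injections on twisted cohomology. The cokernels are relative cohomology groups, so their dimensions are upper semicontinuous. Hence each component of a jump locus of $X$ is a component of a jump locus of $X'$.
\end{rmk}

\section{Pluriharmonic metrics with balanced weights}\label{sec3}

Every local system has a natural supply of balanced weights.

\begin{lemma}\label{phi}
Let $L$ be a local system and $\phi:\cc^*\to\bR$ a group homomorphism, not necessarily continuous. Then $\beta_j(\lambda)=\phi(\lambda)$ defines an element of $B(L)$.
\end{lemma}

\begin{proof}
Let $N\subset\bar X$ be open and let $M$ be a rank one local system on $N\setminus D$. Applying $\phi$ to its monodromy gives a class in $H^1(N\setminus D,\bR)$. By the Gysin sequence, the divisor whose coefficients are the values of this class on the meridians has class zero in $H^2(N,\bR)$. For $N=\bar X$ and $M=\det L$, this is \eqref{b1}.

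Next, $T_j$ is a well defined automorphism of $L$ on $N\setminus D$ for some neighborhood $N$ of $D_j$. Take for $M$ the determinant of its generalized $\lambda$-eigenspace, and restrict the resulting relation to $D_j$. This is \eqref{b2}.
\end{proof}

Let $h$ be a Hermitian metric on a flat bundle $(L,\nabla)$. In a flat frame, put $\theta=-\frac12h^{-1}\partial h$. Then $\nabla-\theta-\theta^*$ is a unitary connection, with $(0,1)$-part $\bar\partial_h$. On a K\"ahler manifold, the tension $\ten(h)$ of the equivariant map to $GL_r(\cc)/U(r)$ is a constant multiple of $\Lambda\bar\partial_h\theta$. The metric is \textbf{harmonic} if $\ten(h)=0$, and \textbf{pluriharmonic} if $\bar\partial_h\theta=0$ and $\theta\wedge\theta=0$. A pluriharmonic metric is \textbf{tame} if the eigenvalues of $\theta(\xi)$ are locally bounded on $\bar X$ for every local logarithmic vector field $\xi$.

Given a real weight $\beta$, we put
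$$\alpha_j(\lambda)=\beta_j(\lambda)+\frac{\log|\lambda|}{2\pi\ii}.$$
Near $D_j$, let $R_j$ be the endomorphism of $L$ that acts by $\alpha_j(\lambda)$ on the generalized $\lambda$-eigenspace of $T_j$. If $\beta$ is balanced, then so are $\alpha$ and $\bar\alpha$, by Lemma \ref{phi}.

\begin{prop}\label{metric}
Let $L$ be irreducible and $\beta$ a real balanced weight. Then $L$ has a tame pluriharmonic metric $h$ with the following properties.
\begin{enumerate}
\item $\tr\theta$ is a logarithmic form with residues $-\frac12\tr R_j$.
\item Take a small disc, with coordinate $z$, transversal to $D_j$ at a smooth point of $D$. Let $v=\sum v_\lambda\neq0$ be a multivalued flat section on the punctured disc, decomposed into generalized eigenvectors. As $z\to0$ along a ray,
$$\frac{\log|v|_h}{\log|z|}\longrightarrow\min\{\beta_j(\lambda)\mid v_\lambda\neq0\}.$$
\end{enumerate}
\end{prop}

For $D=\emptyset$ this is Corlette's theorem \cite{co}, so we assume $D\ne\emptyset$. For projective $\bar X$ it is a case of Mochizuki's correspondence \cite{mkh}. For the Higgs side on K\"ahler manifolds, see \cite{jl}. We give a direct proof by the harmonic map method of Jost and Zuo \cite{jz}.

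\begin{proof}
\emph{Step 1: the metric on $X$.} Let $n=\dim X$ and let $\kappa_0$ be a K\"ahler form on $\bar X$. Put $y_j=-\log\|s_j\|^2$, with the norms scaled so that all $y_j$ are large. We give $X$ the K\"ahler metric of Poincar\'e type
$$\kappa=\kappa_0-\sum\ii\ddb\log y_j .$$
It is complete and has finite volume. Smooth forms on $\bar X$ are bounded for $\kappa$. Near $D_j$, the norm of $dz_j/z_j$ is comparable to $y_j$, and the volume form has the factor $y_j^{-2}dy_j\,d\arg z_j$. The form $\ii\ddb y_j$ is smooth on $\bar X$ and represents $2\pi[D_j]$.

Put $Y=\sum y_j$ and $w=\sum y_j^{1/4}$. Then $w\in L^2$. The formula
$$\Delta y_j^{1/4}=\tfrac14y_j^{-3/4}\Delta y_j-\tfrac3{16}y_j^{-7/4}|dy_j|^2$$
shows that there are $c>0$ and a compact set $K\subset X$ with
\begin{equation}\label{barrier}
\Delta w\leq-cw\quad\text{on }X\setminus K.
\end{equation}

\emph{Step 2: a model metric.} Cover $\bar X$ by finitely many coordinate polydiscs $U$ with $D\cap U=\{\prod_{j\in J}z_j=0\}$. On $U\setminus D$, split $L$ into the joint generalized eigenspaces of the $T_j$, $j\in J$. We make these orthogonal. The one with eigenvalues $(\lambda_j)$ has the form $M\otimes N$, with $M$ of rank one and $N$ unipotent.

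Give $M$ the pluriharmonic metric $h_M$ for which a multivalued flat section satisfies
$$\log|v|^2=2\re\sum\alpha_j(\lambda_j)\log z_j .$$
Choose a frame $e_1,e_2,\dots$ of $N$ in which $\nabla=d+\sum N_j\,dz_j/z_j$, with the $N_j$ constant and strictly upper triangular. Give $N$ the metric $g_U$ for which the sections $Y^{-b}e_b$ are orthonormal. In this orthonormal frame, the entries of the connection matrix are linear combinations of $d\log Y$ and of $Y^{-s}dz_j/z_j$ with $s\geq1$. Hence $dg_U$ and $\ddb g_U$, computed in a flat frame, are bounded with respect to $g_U$ and $\kappa$. Call the resulting metric on $L$ by $h_U$.

Take smooth functions $\psi_U\geq0$, with compact support in $U$ and without common zeros. For a large integer $\ell$, put $h_0=\sum\psi_U^\ell h_U$. Fix $x\in\bar X$, and now let $J$ index the components of $D$ through $x$. Near $x$, the joint generalized eigenspaces of the $T_j$, $j\in J$, are orthogonal for every $h_U$ with $x\in U$. On one of them we can write $h_U=h_M\otimes g_U$ with the same $h_M$ for all these $U$, because the rank one metrics of different charts differ by smooth positive factors. The $g_U$ still have bounded derivatives. Each is comparable, up to a power of $Y$, with a smooth metric on Deligne's canonical extension of $N$.

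Thus $h_0=h_M\otimes g$ with $g=\sum\psi_U^\ell g_U$. The operator norms satisfy $\psi_U^\ell|g_U|_g\leq1$ and $|g_U|_g=O(Y^a)$, with $a$ independent of $\ell$. It follows that $\psi_U^{\ell-s}|g_U|_g=O(Y^{sa/\ell})$ for $s=1,2$. Therefore
$$|dg|_g^2+|\ddb g|_g=O(Y^{2a/\ell}).$$
Take $\ell\geq8a$. Since $h_M$ is pluriharmonic, we obtain near $x$
\begin{equation}\label{model}
|\ten(h_0)|=O(w),\qquad\theta_0=-\frac12\sum_{j\in J}R_j\frac{dz_j}{z_j}+O(w).
\end{equation}

We now normalize the determinant. By \eqref{h1}, the real class $\log|\det L|^2$ is represented by $\xi+\bar\xi$ for a logarithmic form $\xi$. The residues of $\xi$ have the same imaginary parts as the numbers $\tr R_j$. By \eqref{b1} and the residue theorem, the real differences $c_j$ satisfy $\sum c_j[D_j]=0$. So we can make the residues equal to $\tr R_j$ by adding $\partial f$, where $f$ is real, pluriharmonic on $X$, and differs from $\sum c_j\log\|s_j\|^2$ by a smooth function. Then $|v|^2=\exp\int(\xi+\bar\xi)$ defines a pluriharmonic metric $\delta$ on $\det L$.

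Locally, $\log(\det h_0/\delta)$ is a smooth function plus the sum of the functions $\log\det g$ over the eigenspaces. So we may multiply $h_0$ by a positive function to get $\det h_0=\delta$, and \eqref{model} remains true. This factor is bounded above and below by powers of $Y$, so $h_0$ satisfies (2).

\emph{Step 3: a harmonic metric.} Exhaust $X$ by compact domains $X_\nu\supset K$ with smooth boundary. Let $h_\nu$ be the harmonic metric on $X_\nu$ with boundary values $h_0$; see \cite{ha} and \cite[\S2]{co2}. By the maximum principle, $\det h_\nu=\delta$. Let $\varrho_\nu$ be the pointwise distance from $h_\nu$ to $h_0$. Let $\tilde\theta_\nu$ be the conjugate of $\theta_\nu$ by the isometry $(h_0^{-1}h_\nu)^{1/2}:(L,h_\nu)\to(L,h_0)$. This conjugation is parallel transport in the symmetric space. Since that space is nonpositively curved, the second variation of distance \cite{sy} gives, for a constant $c'>0$,
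$$\Delta\varrho_\nu\geq-|\ten(h_0)|\ \text{ where }\varrho_\nu>0,\qquad
\Delta\varrho_\nu^2\geq c'|\tilde\theta_\nu-\theta_0|^2-2\varrho_\nu|\ten(h_0)|.$$
Put $\mu_\nu=\max_K\varrho_\nu$. The first inequality, \eqref{barrier}, \eqref{model} and the maximum principle give $\varrho_\nu\leq\mu_\nu+Aw$, with $A$ independent of $\nu$. Integrating the second inequality, and using $w\in L^2$, we get
\begin{equation}\label{energy}
\int_{X_\nu}|\tilde\theta_\nu-\theta_0|^2=O(\mu_\nu+1).
\end{equation}

We claim that $\mu_\nu$ is bounded. Suppose that $\mu_\nu\to\infty$ along a subsequence. By \eqref{energy} and the interior gradient estimate for harmonic maps, the Lipschitz constant of $h_\nu$ on any fixed compact set is $O(\sqrt{\mu_\nu})$. Let $p_\nu\in SL_r(\cc)/SU(r)$ be the conformal class of $h_\nu$ at a base point, and $p_0$ that of $h_0$. Then $p_\nu$ is at distance $\mu_\nu+O(\sqrt{\mu_\nu})$ from $p_0$, while each of a finite set of generators of $\pi_1(X)$ moves it by $O(\sqrt{\mu_\nu})$. Displacement functions are convex. So the segments $[p_0,p_\nu]$ subconverge to a ray on which each generator has bounded displacement. The flag at the end of this ray is invariant, which contradicts irreducibility.

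Thus a subsequence of $h_\nu$ converges smoothly on compact sets to a harmonic metric $h$. It has determinant $\delta$ and lies at distance $O(w)$ from $h_0$. This gives (1) and (2). By \eqref{model}, \eqref{energy} and Fatou's lemma, near each point of $\bar X$ we have
\begin{equation}\label{asym}
\tilde\theta=-\frac12\sum_{j\in J}R_j\frac{dz_j}{z_j}+e,\qquad e\in L^2 .
\end{equation}

\emph{Step 4: pluriharmonicity.} There is nothing to prove if $n=1$. For $n\geq2$, put $\sigma=\ii\tr(\theta\wedge\theta^*)$. The Siu--Sampson formula \cite{sa} for a harmonic metric reads
$$\ii\ddb\sigma\wedge\kappa^{n-2}=\big(c_1|\bar\partial_h\theta|^2+c_2|\theta\wedge\theta|^2\big)\kappa^n,\qquad c_1,c_2>0.$$
Let $\chi:\bR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_\nu=\prod_j\chi(y_j/\nu)$. It suffices to show that $\int\chi_\nu\,\ii\ddb\sigma\wedge\kappa^{n-2}\to0$. We compare $\sigma$ with
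$$\sigma_\infty=\frac\ii4\sum_{j,l}t_{jl}\,\partial y_j\wedge\bar\partial y_l,\qquad t_{jl}=\sum_{\lambda,\mu}n_{jl}(\lambda,\mu)\,\alpha_j(\lambda)\overline{\alpha_l(\mu)}.$$
We have $\ii\ddb\sigma_\infty=-\frac14\sum t_{jl}\,\ii\ddb y_j\wedge\ii\ddb y_l$. Also, $\kappa-\kappa_0$ is the differential of a bounded form. By Stokes' theorem on a complete manifold of finite volume,
$$\int\chi_\nu\,\ii\ddb\sigma_\infty\wedge\kappa^{n-2}\longrightarrow-\pi^2\sum_{j,l}t_{jl}\,[D_j]\cdot[D_l]\cdot[\kappa_0]^{n-2}.$$
The limit is zero, by \eqref{b2} for the weight $\bar\alpha$. It remains to prove that
\begin{equation}\label{error}
\int\ddb\chi_\nu\wedge(\sigma-\sigma_\infty)\wedge\kappa^{n-2}\longrightarrow0 .
\end{equation}

By \eqref{asym} and the orthogonality of the eigenspaces, $\sigma-\sigma_\infty$ is locally on $\bar X$ the sum of an $L^1$ form and of products of $\partial y_s$ or $\bar\partial y_s$ with $L^2$ forms. The forms $\ddb\chi_\nu$ are uniformly bounded and supported where $\nu\leq\max y_j\leq2\nu$. These sets leave every compact subset of $X$. So \eqref{error} follows from the Cauchy--Schwarz inequality, once we know that $\ddb\chi_\nu\wedge\partial y_s$ is bounded in $L^2$. On the support, $|\partial y_s|=O(y_s)=O(\nu)$. The form $\ddb\chi_\nu$ has three kinds of terms.
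\begin{itemize}
\item Terms $O(\nu^{-1})\ddb y_j$. Their products with $\partial y_s$ are bounded.
\item Terms $O(\nu^{-2})\partial y_j\wedge\bar\partial y_l$ with $j\neq l$. They are supported where $y_j,y_l\geq\nu$, which is a set of volume $O(\nu^{-2})$.
\item Terms $O(\nu^{-2})\partial y_j\wedge\bar\partial y_j$, supported where $y_j\geq\nu$. The product with $\partial y_s$ vanishes if $s=j$. If $s\neq j$, the integral of $y_s^2$ over $\{y_j\geq\nu,\ y_s\leq2\nu\}$ is $O(\nu^{-1}\cdot\nu)$.
\end{itemize}
In each case the $L^2$ norm is bounded. Hence $h$ is pluriharmonic.

\emph{Step 5: tameness.} Let $\xi$ be a local logarithmic vector field, and $f$ a coefficient of the characteristic polynomial of $\theta(\xi)$. Then $f$ is holomorphic outside $D$. Since $\xi$ is bounded for $\kappa$, \eqref{asym} shows that $|f|^{2/r}$ is integrable near each point of $D$. The mean value inequality, on polydiscs of fixed size in the coordinates $\log z_j$ for $j\in J$ and $z_j$ for $j\notin J$, bounds $f$ by a power of $Y$. So $f$ extends holomorphically across $D$, and $h$ is tame.
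\end{proof}

\section{Cohomology jump loci of higher rank}\label{sec4}

A pluriharmonic metric on $(L,\nabla)$ gives flat connections
$$\nabla_\zeta=\nabla+(\zeta^{-1}-1)\theta+(\zeta-1)\theta^*,\qquad\zeta\in\cc^*.$$
The corresponding local systems $L^\zeta$ form the \textbf{twistor line} through $L=L^1$. For a tame metric we use the following three results.

\begin{itemize}
\item[(T1)] (Simpson \cite{si0}, Mochizuki \cite{mas}.) To each $D_j$ is attached a multiset of $r$ pairs $(a,b)\in\bR/\mathbf Z\times\cc$, the KMS spectrum. The eigenvalues of the monodromy of $L^\zeta$ around $D_j$ are
$$\exp\big(-2\pi\ii(b\zeta^{-1}-a-\bar b\zeta)\big).$$
Filter the multivalued flat sections of $L$ on a transversal disc by their order of growth along a ray. Then the eigenvalue given by $(a,b)$ occurs in the graded piece of growth $|z|^{-2\re b}$.

\item[(T2)] (Mochizuki \cite[\S5.3 and Chapters 10--11]{mtm}.) The harmonic bundle extends to a mixed twistor $\mathcal D$-module $\mathcal T[*D]$ on $\bar X$. Its weight filtration is finite, and the graded pieces are polarizable regular pure twistor $\mathcal D$-modules. The underlying module $\mathcal M$ is flat over the $\zeta$-line. For $\zeta$ near $1$, its fiber is
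$$\mathcal M_\zeta=\mathcal D_{\bar X}\otimes_{\mathcal D_{\bar X}(\log D)}\mathcal Q_\zeta(D).$$
Here $\mathcal Q_\zeta$ is a logarithmic extension of $L^\zeta$ with residue eigenvalues $b\zeta^{-1}-a-\bar b\zeta$, where $a$ is lifted to $\bR$ so that $-1<a+2\re b\leq0$.

\item[(T3)] (Mochizuki \cite[Theorem 1.7]{ml2}.) On a compact K\"ahler manifold, the $i$-th direct image to a point of a polarizable regular pure twistor $\mathcal D$-module of weight $w$ is a pure twistor structure of weight $w+i$.
\end{itemize}

\begin{prop}\label{twistor}
Let $L$, $\beta$ and $h$ be as in Proposition \ref{metric}.
\begin{enumerate}
\item The eigenvalues of the monodromy of $L^\zeta$ around $D_j$ are
$$\lambda\exp\Big((\zeta^{-1}-1)\,\pi\ii\,\alpha_j(\lambda)+(\zeta-1)\,\overline{\pi\ii\,\alpha_j(\lambda)}\Big),$$
with multiplicities $n_j(\lambda)$.
\item If $\beta\in B(L)$, then $\dim H^i(X,L^\zeta)$ is constant for $\zeta$ near $1$.
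\end{enumerate}
\end{prop}

\begin{proof}
Let $(a,b)$ be in the KMS spectrum along $D_j$, and let $\lambda$ be its eigenvalue at $\zeta=1$. Then $\log|\lambda|=4\pi\im b$. Comparing (T1) with Proposition \ref{metric}(2) gives $-2\re b=\beta_j(\lambda)$. So $b=-\alpha_j(\lambda)/2$, and (1) follows.

For (2), consider the weight spectral sequence for the direct image of $\mathcal T[*D]$ to a point. By (T3), its $E_1$ terms are pure twistor structures, and $d_1$ preserves the weights. So the $E_2$ terms are pure. The higher differentials lower the weight, and hence they vanish. It follows that the direct images of $\mathcal M$ are locally free on the $\zeta$-line. Since $\mathcal M$ is flat over that line, their fibers are the de Rham cohomology groups of $\mathcal M_\zeta$. These therefore have constant dimension.

Suppose that a residue eigenvalue of $\mathcal Q_1$ is an integer. Then $\lambda=1$, so $b=-\beta_j(1)/2=0$, and then $a=0$. This residue eigenvalue is thus $0$ for all $\zeta$. The others remain non-integral for $\zeta$ near $1$. So no residue eigenvalue of $\mathcal Q_\zeta$ is a positive integer. Under this condition, the module $\mathcal M_\zeta$ in (T2) is the regular meromorphic connection $\mathcal Q_\zeta(*D)$. By \cite{d1}, its de Rham cohomology is $H^\bullet(X,L^\zeta)$.
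\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $L=\bigoplus L_s$ be very general in $Z$, and let $x=(\det L,x')\in V$ be a corresponding point. Then $x$ is very general in $V$. In particular, $L$ lies on no other component of $\Sigma^i_k(X,r)$, and $x$ lies on no other component of $\Sp(Z)$.

Choose a real weight in each $B(L_s)$. Together they form a vector $\beta\in\bR^{mr}$. Give each $L_s$ the metric of Proposition \ref{metric}, and put $L^\zeta=\bigoplus L_s^\zeta$. By Proposition \ref{twistor}(2), for $\zeta$ near $1$ the semisimplification of $L^\zeta$ lies in $\Sigma^i_k(X,r)$, and hence in $Z$. By Proposition \ref{twistor}(1), its determinant and eigenvalues are given by
$$x\exp\big((\zeta^{-1}-1)p+(\zeta-1)\bar p\big),\qquad p=\Big(-[\tr\theta],\ \pi\ii\beta+\tfrac12\log|x'|\Big).$$
This curve lies in $V$ for $\zeta$ near $1$. Lemma \ref{tori}(1) gives $p,\bar p\in\Lie\hat V$.

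In a flat frame, $-\tr\theta-\overline{\tr\theta}=\frac12d\log\det h$. This form represents the class $\log|\det L|$. So $\log|x|=p+\bar p\in\Lie\hat V$, and $x\hat V$ contains the unitary point $x/|x|$. Lemma \ref{tori}(2) now gives (1).

The projection of $V$ is therefore $x'H$, where $H$ is the projection of $\hat V$. Projecting $p-\bar p$, we find $\beta\in\Lie H$. The equations \eqref{b1} and \eqref{b2} are defined over $\bQ$, so each $B(L_s)$ is spanned by real weights. Thus
\begin{equation}\label{incl}
\bigoplus_sB(L_s)\subset\Lie H .
\end{equation}
By Lemma \ref{phi}, the left side contains the vector $\phi(x')=(\phi(\lambda_{j,a}))$ for every homomorphism $\phi:\cc^*\to\bQ$. Let $\chi$ be a character of $(\cc^*)^{mr}$ that is trivial on $H$. Then $\phi(\chi(x'))=d\chi(\phi(x'))=0$ for all $\phi$, so $\chi(x')$ is a root of unity. Hence $x'$ is torsion modulo $H$, which proves (2).

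The vectors $\phi(x')$ span a rational subspace of $\cc^{mr}$. Its annihilator is spanned by the characters $\chi$ for which $\chi(x')$ is a root of unity. Since $x'$ is very general in $x'H$, such a character is trivial on $H$. So these vectors span $\Lie H$, and \eqref{incl} is an equality. This proves (3).

Finally, let $Z$ be a component of $\Sigma^i_k(X,r)\cap\{\det L=\tau\}$ with $\tau$ torsion. The proofs of (1) and (2) need only the weights $\beta=\phi(x')$. For these weights $\tr R_j=0$ on $L$, because $\det T_j$ is a root of unity. By Proposition \ref{metric}(1), $\tr\theta$ is holomorphic on $\bar X$. Its real part has no periods, since $|\tau|=1$, and so $\tr\theta=0$. Thus $\det L^\zeta=\tau$ for all $\zeta$, and the same proofs apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
The unitary points of $\hat V$ map onto those of $H$. So Theorem \ref{main2} gives a unitary point of $V$ whose projection to $(\cc^*)^{mr}$ is torsion. Its translates by the torsion points of $\hat V$ have the same property, and they are Zariski dense in $V$. By Chevalley's theorem, the points of $V$ that come from a given nonempty Zariski open subset of $Z$ contain a nonempty Zariski open subset of $V$. They therefore include one of these translates.
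\end{proof}

\end{document}
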